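\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\gerg}{\mathfrak g}
\newcommand{\gerk}{\mathfrak k}
\newcommand{\gerl}{\mathfrak l}
\newcommand{\gers}{\mathfrak s}
\newcommand{\germ}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gp}{{\langle\perp\rangle}}

\title{\bf A SHORT PROOF OF THE GLOBAL\\ QUANTUM DUALITY PRINCIPLE FOR\\ SUBGROUPS AND HOMOGENEOUS SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The global quantum duality principle of Ciccoli and Gavarini turns a quantum subgroup or quantum homogeneous space of a Poisson group into a quantum homogeneous space or quantum subgroup of the dual group. The output is proper, it is strict when the input is strict, and its semiclassical limit is governed by coisotropic duality.

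We give a short proof, for weak as well as strict quantizations, over the complex and the real numbers. The four recipes become two, one generating and the other extracting a largest coideal. On strict objects they are saturation and intersection.

Four assertions of the original formulation are false as printed. We prove the principle with these amended, and we end with examples showing that each amendment is needed.
\end{abstract}

\section{Introduction}

This paper concerns a duality between quantizations of subgroups of a Poisson group $G$ and quantizations of homogeneous spaces of its dual $G^*$. We begin with the steps that led to it.

A closed subgroup $K$ of $G$ can be recorded by an ideal or by a subalgebra, inside either the function algebra of $G$ or the enveloping algebra of $\gerg=\Lie(G)$. Each of these four descriptions can be quantized. The quantization is called \emph{weak} if nothing is required beyond the correct limit, \emph{proper} if it also satisfies a quantum form of coisotropy, and \emph{strict} if it is flat at $q=1$.

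Drinfeld's quantum duality principle (\cite[\S7]{Dr}, with proofs in \cite{Ga1}) works over formal power series. It rescales a quantized function algebra into a quantized enveloping algebra for the dual Lie bialgebra, and back. Gavarini \cite{Ga2} gave a global version, which applies over Laurent polynomials. Ciccoli and Gavarini extended the formal principle to subgroups in \cite{CG1}, and the global one in \cite{CG2}. The main result of \cite{CG2} consists of its Propositions 5.1, 5.3, 5.5, 5.7, 5.10 and Theorems 5.11, 5.12. The four descriptions are treated there one at a time, by means of pseudobases of completed quantum algebras and successive approximation. Some verifications are left to the reader.

Later work has dealt with particular families. Song \cite{So} treats quantum symmetric pairs by an explicit method independent of \cite{CG2}. Lu, Wang and Weekes \cite{LWW} treat twisted Yangians, assuming as in \cite[Appendix A]{FT} that a basis has suitable lifts; Lu \cite{Lu} verifies their assumptions. We know of no other proof of the general statement.

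\medskip

Our aim is a short proof of the general statement, Theorem \ref{main} below. Put $h=q-1$, let $F$ be a quantized function algebra, and let $U=F^\vee$ be its rescaling. There are three points.

First, the passage from a subobject $Y$ of $U$ back to $F$ amounts to taking the largest coideal of $F$ inside $\C[q,q^{-1}]+hY$. Its algebraic properties, properness included, follow from maximality. Second, a strict subobject $X$ of $F$ is sent to $U\cap X[h^{-1}]$. This is a short induction, which rests on the smoothness of $K$ and of $G\to G/K$. Third, a strict $Y$ is sent to $F\cap Y$. Since $F[h^{-1}]=U[h^{-1}]$, the two passages are then visibly inverse, and the limit of one is read off from that of the other. No quantum algebra is completed, and no basis of one is chosen. The only quantum result we quote is that $F^\vee$ quantizes $U(\gerg^*)$; we use none of the results of \cite{CG2}.

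\medskip

The statement of \cite{CG2} cannot be proved exactly as printed, because four of its assertions are false. We amend them as follows and prove all the rest.
\begin{enumerate}
\item[(A)] It is taken from \cite{Ga2} that every quantized enveloping algebra has the form $F^\vee$. This fails (\S\ref{ex-A}). We assume it. Nothing is lost, since the statement of \cite{CG2} implies it (Remark \ref{standing}).
\item[(B)] The dual subgroup obtained from $Y$ has the predicted Lie algebra, but it need not be connected (\S\ref{ex-BC}).
\item[(C)] When the output is an algebra of functions, its limit consists of invariants of the dual subgroup and separates the cosets. It need not contain all invariants (\S\ref{ex-BC}).
\item[(D)] For a left ideal $Y$ that is not strict, the output defined in \cite{CG2} need not be a coideal (\S\ref{ex-D}). Our recipe always gives one, and it agrees with that of \cite{CG2} whenever the latter does.
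\end{enumerate}

The notions of quantization and the four recipes are those of \cite{CG2}. That paper also uses coordinates adapted to $K$, and it observes that a strict $Y$ is sent to $F\cap Y$; intersections are likewise the starting point of \cite{So}. Lemma \ref{order} is a version with coefficients of the usual argument for $(F^\vee)'=F$, found in \cite{Ga1,Ga2}. The description of a largest subcomodule used in Proposition \ref{back} goes back to Serre \cite[\S1]{Se}. For commutative $F$, the algebra $F^\vee$ is a N\'eron blow-up in the sense of \cite{WW}, and this viewpoint suggested the examples of Section \ref{examples}.

\section{General theory}

This section fixes a language that covers ideals and subalgebras together, and proves the one geometric lemma we need.

\subsection{Subgroups and homogeneous spaces}

Let $H$ be a torsion-free Hopf algebra over $\C$ or $\C[q,q^{-1}]$. Over these rings torsion-free modules are flat, so tensor products of submodules of $H$ embed in tensor powers of $H$. Write $\Delta^n\colon H\to H^{\otimes n}$ for the iterated coproduct. For a submodule $V$ put $V^+=V\cap\ker\epsilon$.

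Every construction comes in two \emph{types}. For $n\ge1$ set
\[
M_n(H,V)=\begin{cases}
\sum_{s=1}^n H^{\otimes(s-1)}\otimes V\otimes H^{\otimes(n-s)}&\text{in ideal type,}\\[2pt]
H^{\otimes(n-1)}\otimes V&\text{in algebra type.}
\end{cases}
\]
We call $V$ a \emph{coideal} if $\Delta V\subseteq M_2(H,V)$ and, in ideal type, $\epsilon(V)=0$. Thus the word means two-sided coideal in ideal type and left coideal in algebra type. For a coideal, $\Delta^nV\subseteq M_n(H,V)$. A \emph{subobject} is a coideal which is a left ideal (ideal type) or a unital subalgebra (algebra type).

Let $G$ be a connected complex affine algebraic group, $A=\C[G]$, and $\germ=A^+$. The differential $d_e$ at the identity identifies $\germ/\germ^2$ with $\gerg^*$. If $B$ is a subobject of $A$, then $AB^+$ is an ideal and a two-sided coideal. In characteristic zero it is therefore the ideal of a closed subgroup $K$. We say that $B$ \emph{describes} $K$. With $\gerk=\Lie(K)$ we have
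\begin{equation}\label{conormal}
d_e(B^+)=d_e(AB^+)=\gerk^\perp .
\end{equation}

In ideal type, $B$ is just the ideal of $K$. In algebra type, $B$ is stable under left translations. Hence all functions in $B$ agree at $g$ and $g'$ exactly when $gK=g'K$; that is, $B$ lies in the algebra $A^K$ of invariants and separates the cosets. If $B=A^{K_0}$ for some subgroup $K_0$, then $B=A^K$ and $K$ is the observable hull of $K_0$. As in \cite[\S3]{CG2}, it is this hull that $A^{K_0}$ describes.

A Lie subalgebra $\gers$ of a Lie algebra $\mathfrak a$ is \emph{described} by the subobjects $U(\mathfrak a)\gers$ and $U(\gers)$ of $U(\mathfrak a)$. By the Poincar\'e--Birkhoff--Witt theorem, each of them meets $\mathfrak a$ in $\gers$. These objects see only the Lie algebra of a subgroup, so we attach them directly to Lie subalgebras.

\begin{lemma}\label{smooth}
Let $B$ be a subobject of $A$ and $n\ge1$. Then $B\cap\germ^n$ equals $\germ^{n-1}B$ in ideal type, and $(B^+)^n$ in algebra type.
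\end{lemma}

\begin{proof}
In ideal type both sides are ideals, and they agree away from $e$. So we may compare them in the completed local ring at $e$. As $K$ is smooth, this ring is $\C[[y_1,\dots,y_d]]$ with $B$ generating $(y_1,\dots,y_r)$. Both sides then consist of the series all of whose monomials have degree at least $n$ and involve one of $y_1,\dots,y_r$.

In algebra type, $B$ is a directed union of finitely generated subalgebras stable under left translations, so we may assume it finitely generated. The morphism $G\to\operatorname{Spec}B$ is dominant and equivariant. Its image is thus an open orbit, onto which $G$ maps smoothly. Local coordinates at the image of $e$ therefore pull back to part of a system of local coordinates at $e$. Hence $B/(B^+)^n\to A/\germ^n$ is injective.
\end{proof}

\subsection{Coisotropic subgroups and their duals}\label{coiso}

Suppose now that $G$ is a Poisson group. Then $\gerg$ and $\gerg^*$ are dual Lie bialgebras, with $[d_ef,d_eg]=d_e\{f,g\}$. A Lie subalgebra $\gerk\subseteq\gerg$ is \emph{coisotropic} if it is a Lie coideal, or equivalently if $\gerk^\perp$ is a Lie subalgebra. A closed subgroup is \emph{coisotropic} if its ideal is closed under the Poisson bracket, and then its Lie algebra is coisotropic.

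For any Lie subalgebra $\gerk$, let $\gerk^\gp$ be the Lie subalgebra of $\gerg^*$ generated by $\gerk^\perp$. Since $\gerk^\perp$ is a Lie coideal, the cocycle identity shows that $\gerk^\gp$ is one too. So $\gerk^\gp$ is the smallest coisotropic subalgebra containing $\gerk^\perp$. Dually, $\mathring\gerk:=(\gerk^\gp)^\perp$ is the largest coisotropic subalgebra contained in $\gerk$, its \emph{coisotropic interior}. The same notation applies with $\gerg$ and $\gerg^*$ exchanged.

\section{Strict, proper, weak quantizations}

We recall the terminology of \cite[\S3]{CG2}. From now on $R=\C[q,q^{-1}]$ and $h=q-1$, and tensor products of $R$-modules are taken over $R$. We write $\pi\colon N\to N/hN$ for the specialization of any $R$-module $N$, and $\tau$ for the flip of a tensor square.

Let $H$ be a torsion-free Hopf $R$-algebra. It is a \emph{quantized universal enveloping algebra} (QUEA) if $H/hH$ is an enveloping algebra. It is a \emph{quantized function algebra} (QFA) for $G$ if $H/hH=\C[G]$ and $\bigcap_nh^nH=\bigcap_n(hH+H^+)^n$. In the latter case $\{a,b\}:=h^{-1}[a,b]$ lies in $H$ and induces a Poisson group structure on $G$.

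\begin{definition}
Let $Z$ be a subobject of a QFA or QUEA $H$.
\begin{enumerate}
\item[(a)] $Z$ \emph{quantizes} (weakly) the subgroup or Lie subalgebra described by $\pi(Z)$.
\item[(b)] $Z$ is \emph{strict} if $Z\cap hH=hZ$, that is, if $H/Z$ has no $h$-torsion.
\item[(c)] In a QFA, $Z$ is \emph{proper} if $[Z,Z]\subseteq hZ$. In a QUEA, $Z$ is \emph{proper} if $(\Delta-\tau\Delta)Z\subseteq h\,(H\wedge Z)$, where $H\wedge Z=(\id-\tau)(H\otimes Z)$.
\end{enumerate}
\end{definition}

A \emph{real structure} on $H$ is a Hopf $*$-structure, semilinear over an antilinear involution of $R$ that preserves $hR$. Put $\theta(a)=S(a)^*$ in ideal type and $\theta(a)=a^*$ in algebra type. A submodule $Z$ is \emph{real} if $\theta(Z)=Z$.

\section{Quantum duality principle}

Here we define the duality maps and state the theorem. For a torsion-free Hopf $R$-algebra $H$, let $\delta_0=\epsilon$ and $\delta_n=(\id-\epsilon)^{\otimes n}\Delta^n$. Drinfeld's constructions are
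\[
H^\vee=\sum_{n\ge0}h^{-n}(H^+)^n\subseteq H[h^{-1}],\qquad
H'=\{a\in H\mid\delta_n(a)\in h^nH^{\otimes n}\ \text{for all }n\},
\]
with $(H^+)^0=H$. We quote only the following part of the principle for quantum groups. It is not affected by (A).

\begin{theorem}[{\cite[Theorem 2.2(c)]{Ga2}, proved in \S4 of the extended version}]\label{quoted}
If $F$ is a QFA for $G$, then $F^\vee$ is a QUEA and $F^\vee/hF^\vee=U(\gerg^*)$. Under this identification the class of $h^{-1}a$, for $a\in F^+$, is $d_e\pi(a)\in\gerg^*$.
\end{theorem}

Fix a QFA $F$ for $G$, and put $J=F^+$ and $U=F^\vee$. Then
\[
F\subseteq U,\qquad J\subseteq hU,\qquad F[h^{-1}]=U[h^{-1}].
\]
We shall see in Lemma \ref{order} that $U'=F$.

\begin{definition}\label{maps}
Fix a type. For a submodule $X$ of $F$ and a subobject $Y$ of $U$, define:
\begin{enumerate}
\item[(a)] $X^\vee$, the left ideal (ideal type) or unital subalgebra (algebra type) of $U$ generated by $h^{-1}X^+$;
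\item[(b)] $Y'=\{y\in Y\mid\delta_n(y)\in h^nM_n(U,Y)\text{ for all }n\ge1\}$;
\item[(c)] $Y^\flat$, the largest coideal of $F$ contained in $R+hY$, that is, the sum of all such coideals.
\end{enumerate}
\end{definition}

Items (a) and (b) are the four recipes of \cite[Definition 4.2]{CG2}. There $X^\vee$ is written $\mathcal I_q^\curlyvee$ or $\mathcal C_q^\triangledown$, and $Y'$ is written $\mathfrak I_q^!$ or $\mathfrak C_q^\Lsh$.

\begin{remark}\label{standing}
In \cite{CG2}, recipe (b) is applied inside a QUEA $U_q(\gerg)$. The statement there presupposes that $U_q(\gerg)'$ is a QFA for a dual group $G^*$. Moreover, its Theorem 5.11(d), applied to $\mathfrak C_q=U_q(\gerg)$, says that $U_q(\gerg)=(U_q(\gerg)')^\vee$. So every QUEA for which that statement can hold is one of our algebras $U=F^\vee$, with the names of $G$ and $G^*$ exchanged.
\end{remark}

\begin{theorem}[Duality for subgroups and homogeneous spaces]\label{main}
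Let $X$ be a subobject of $F$, quantizing the subgroup $K$ of $G$. Let $Y$ be a subobject of $U$.
\begin{enumerate}
\item $X^\vee$ is a proper subobject of $U$, of the same type as $X$. It quantizes the coisotropic subalgebra $\gerk^\gp=(\mathring\gerk)^\perp$ of $\gerg^*$.
\item $Y^\flat$ is a proper subobject of $F$, of the same type as $Y$. It quantizes a coisotropic subgroup $L$ of $G$. We have $Y^\flat\subseteq Y'$, with equality whenever $Y'$ is a coideal. This is always so when $Y$ is of algebra type or is strict.
\item $X\subseteq(X^\vee)^\flat\subseteq(X^\vee)'$ and $(Y^\flat)^\vee\subseteq(Y')^\vee\subseteq Y$.
\item If $X$ is strict, then $X^\vee$ is strict and $(X^\vee)'=X$. If $Y$ is strict, then $Y'$ is strict and $(Y')^\vee=Y$.
\item Suppose that $Y=(Y^\flat)^\vee$, as happens if $Y$ is strict or if $Y=X^\vee$. If $Y$ quantizes $\gers\subseteq\gerg^*$, then $\Lie(L)=\gers^\perp=\gers^\gp$. In particular $(X^\vee)^\flat$ quantizes a subgroup with Lie algebra $\mathring\gerk$.
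\item Real structures on $F$ and on $U$ determine each other. If $X$ is real, so is $X^\vee$. If $Y$ is real, so are $Y'$ and $Y^\flat$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (1), (2), (6) and the strictness claims in (4) correspond to Propositions 5.1, 5.3, 5.5, 5.7 and Theorem 5.12(a,b) of \cite{CG2}. Part (3) is its Proposition 5.10, the identities in (4) are its Theorem 5.11, and (5) corresponds to its Theorem 5.12(c,d) and Corollary 5.13. The differences are (A)--(D) of the Introduction. We do not discuss the complements on coinvariants and pairings, \cite[Propositions 5.15, 5.17]{CG2}.
\end{remark}

\section{Duality maps}

This section proves Theorem \ref{main}. We study $X\mapsto X^\vee$, then $Y\mapsto Y^\flat$, and finally their compositions.

One observation serves in both directions. Let $Y\subseteq U$ be a left ideal killed by $\epsilon$ (ideal type) or a unital subalgebra (algebra type). Let $V\subseteq R+hY$ be a coideal of $F$. The map $\id-\epsilon$ sends $F$ into $hU$ and $V$ into $hY$. Applying it to each factor of $\Delta^nV\subseteq M_n(F,V)$ gives
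\begin{equation}\label{basic}
V\subseteq Y,\qquad \delta_n(V)\subseteq h^nM_n(U,Y)\quad(n\ge1).
\end{equation}
The next lemma uses the maps $\delta_k$ to detect the order of vanishing at $e$.

\begin{lemma}\label{order}
Let $N$ be a torsion-free $R$-module.
\begin{enumerate}
\item If $b\in F\otimes N$ satisfies $(\delta_k\otimes\id)(b)\in h^{k+1}U^{\otimes k}\otimes N$ for $0\le k<n$, then $\pi(b)\in\germ^n\otimes_\C N/hN$.
\item If $z\in F[h^{-1}]\otimes N$ satisfies $(\delta_k\otimes\id)(z)\in h^kU^{\otimes k}\otimes N$ for all $k\ge0$, then $z\in F\otimes N$. In particular $U'=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $h^{-k}\delta_k$ sends $F$ into $U^{\otimes k}$. By Theorem \ref{quoted} it specializes to
\[
D_k=d_e^{\otimes k}\Delta^k\colon A\longrightarrow(\gerg^*)^{\otimes k}\subseteq U(\gerg^*)^{\otimes k}.
\]
Write $\pi(b)=\sum f_i\otimes\nu_i$ with the $\nu_i$ linearly independent. The hypothesis says that $D_kf_i=0$ for $k<n$. For $\xi\in\gerg$, the value of $D_kf_i$ on $\xi^{\otimes k}$ is the $k$-th derivative of $s\mapsto f_i(\exp s\xi)$ at $0$. So $f_i\in\germ^n$ by Taylor's formula.

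(2) Take the least $m\ge0$ with $b=h^mz\in F\otimes N$. If $m\ge1$, then (1) applies to $b$ for every $n$. As $G$ is connected, $\bigcap_n\germ^n=0$, so $\pi(b)=0$, contrary to the minimality of $m$. The case $N=R$ gives $U'\subseteq F$, and the reverse inclusion follows from $J\subseteq hU$.
\end{proof}

\begin{proposition}\label{forth}
Let $X$ be a subobject of $F$ quantizing $K$. Then:
\begin{enumerate}
\item $X^\vee$ is a proper subobject of $U$;
\item $X^\vee$ quantizes $\gerk^\gp$;
\item if $X$ is strict, then $X^\vee=U\cap X[h^{-1}]$, so $X^\vee$ is strict.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $M=M_2(U,X^\vee)$ and $W=M^\tau+hM$, where $M^\tau$ consists of the symmetric tensors in $M$. We claim that $\Delta(X^\vee)\subseteq W$. This suffices, because $W\subseteq M$ and $(\id-\tau)W\subseteq h\,(U\wedge X^\vee)$.

For a generator $y=h^{-1}a$ with $a\in X^+$, we have
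\[
\Delta y=(y\otimes1+1\otimes y)+h^{-1}\delta_2(a),
\]
which lies in $W$ by \eqref{basic} with $V=X$. In algebra type, $M$ is a unital subalgebra, hence so is $W$, and the claim follows. In ideal type, $M$ is a left ideal of $U\otimes U$. Since $U/hU$ is cocommutative, each $\Delta u$ is a symmetric tensor plus a multiple of $h$. So $\Delta(U)W\subseteq W$, and the claim follows again.

(2) By Theorem \ref{quoted} and \eqref{conormal}, $h^{-1}X^+$ specializes to $\gerk^\perp$. The left ideal and the subalgebra that $\gerk^\perp$ generates in $U(\gerg^*)$ are $U(\gerg^*)\gerk^\gp$ and $U(\gerk^\gp)$.

(3) Clearly $X^\vee\subseteq U\cap X[h^{-1}]$. For the converse we prove, by induction on $n$, that
\[
X\cap h^nU\subseteq h^nX^\vee .
\]
The case $n=0$ is clear. Let $n\ge1$ and $a\in X\cap h^nU$. Then $\delta_k(a)\in h^nU^{\otimes k}$ for all $k$, so Lemma \ref{order}(1) gives $\pi(a)\in\pi(X)\cap\germ^n$. By Lemma \ref{smooth}, $\pi(a)=\pi(b)$ for some $b$ in $J^{n-1}X$ (ideal type) or in $(X^+)^n$ (algebra type). In either case $b\in X\cap h^nX^\vee$. Strictness gives $a-b=hc$ with $c\in X$. Now $c\in h^{n-1}U$, so $c\in h^{n-1}X^\vee$ by induction. Thus $a=b+hc\in h^nX^\vee$.
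\end{proof}

We turn to the opposite direction.

\begin{proposition}\label{back}
Let $Y$ be a subobject of $U$. Then:
\begin{enumerate}
\item $Y^\flat$ is a proper subobject of $F$, and it quantizes a coisotropic subgroup;
\item $Y^\flat\subseteq Y'\subseteq F\cap(R+hY)$, so $Y'=Y^\flat$ whenever $Y'$ is a coideal of $F$;
\item in algebra type, $Y'=Y^\flat$;
\item if $Y$ is strict, then $Y'=Y^\flat=F\cap Y$, and this subobject is strict.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $X=Y^\flat$. In ideal type $X\subseteq hY$, so $FX$ is again a coideal inside $hY$. In algebra type $R+hY$ is a subalgebra, so $R$ and $XX$ are coideals inside it. By maximality, $X$ is a subobject.

Let $V=X+\{X,X\}$. We have $\{X,X\}\subseteq h[Y,Y]\subseteq hY$, so $V\subseteq R+hY$. The bracket $h^{-1}[\ ,\ ]$ is respected by $\Delta$ and killed by $\epsilon$, and
\[
\{a\otimes b,\,c\otimes d\}=\{a,c\}\otimes bd+ca\otimes\{b,d\}.
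\]
If $b,d\in X$, the right side lies in $F\otimes V$. In ideal type it also lies in $M_2(F,V)$ if $a,c\in X$ or if $a,d\in X$; the case $b,c\in X$ follows by antisymmetry. So $V$ is a coideal in both types. By maximality $V=X$, which means that $X$ is proper.

Consequently $B=\pi(X)$ satisfies $\{B,B\}\subseteq B^+$. By the Leibniz rule, $AB^+$ is closed under the Poisson bracket, so it is the ideal of a coisotropic subgroup.

(2) The first inclusion is \eqref{basic}. Next, $Y'\subseteq U'=F$ by Lemma \ref{order}(2), and the condition for $n=1$ reads $y-\epsilon(y)\in hY$.

(3) Let $E=R+hY$, and let $V$ be the kernel of the map $F\to F\otimes(U/E)$ induced by $\Delta$. Applying $\epsilon\otimes\id$ shows that $V\subseteq E$. By flatness, $F\otimes V$ is the kernel of the map $F\otimes F\to F\otimes F\otimes(U/E)$ induced by $\id\otimes\Delta$. This kernel contains $\Delta V$ by coassociativity. So $V$ is a coideal, and $V\subseteq Y^\flat$.

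Now let $y\in Y'$ and $z=h^{-1}(\Delta y-y\otimes1)\in F[h^{-1}]\otimes Y$. For all $k\ge0$,
\[
(\delta_k\otimes\id)(z)=h^{-1}\delta_{k+1}(y)\in h^kU^{\otimes k}\otimes Y .
\]
Lemma \ref{order}(2) with $N=Y$ gives $z\in F\otimes Y$. Hence $\Delta y\in F\otimes E$, that is, $y\in V\subseteq Y^\flat$.

(4) Put $X=F\cap Y$. The module $F/X$ embeds in $U/Y$, so it has no $h$-torsion. The quotient $(F\otimes F)/M_2(F,X)$ is $F/X\otimes F/X$ or $F\otimes F/X$. It has no $h$-torsion either, since its factors become flat over the local ring of $R$ at $q=1$. The image of $\Delta X$ in this quotient vanishes once $h$ is inverted, because $X[h^{-1}]=Y[h^{-1}]$ and $Y$ is a coideal. So the image is zero, and $X$ is a coideal. Finally $X^+\subseteq Y\cap hU=hY$. Therefore $X\subseteq Y^\flat\subseteq Y'\subseteq F\cap Y=X$.
\end{proof}

It remains to compose the two maps.

\begin{proof}[Proof of Theorem \ref{main}]
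Parts (1) and (2) are contained in Propositions \ref{forth} and \ref{back}, together with \S\ref{coiso}.

(3) The coideal $X$ lies in $R+hX^\vee$, so it lies in $(X^\vee)^\flat$. Also $h^{-1}(Y')^+\subseteq Y$, by the condition for $n=1$ in Definition \ref{maps}(b). The other two inclusions come from Proposition \ref{back}(2).

(4) Proposition \ref{forth}(3) and Proposition \ref{back}(4) show that strictness is preserved. For strict $X$ and $Y$ they also give
\[
(X^\vee)'=F\cap X[h^{-1}]=X,\qquad
(Y')^\vee=U\cap(F\cap Y)[h^{-1}]=U\cap Y[h^{-1}]=Y .
\]

(5) The identity $Y=(Y^\flat)^\vee$ holds for strict $Y$ by (2) and (4). It holds for $Y=X^\vee$ because (3) gives $X^\vee\subseteq((X^\vee)^\flat)^\vee\subseteq X^\vee$. Assume it, and let $\gerl=\Lie(L)$. By (1) applied to $Y^\flat$, the subobject $Y$ quantizes $\gerl^\gp$, which is $\gerl^\perp$ since $L$ is coisotropic. Thus $\gers^\perp=\gerl$. This is a Lie subalgebra, so it equals $\gers^\gp$. For $Y=X^\vee$ we have $\gers=\gerk^\gp$, whence $\gerl=\mathring\gerk$.

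(6) A real structure on $F$ preserves $J$, so it extends to $U$. One on $U$ preserves $U'=F$. In ideal type, $\theta$ is an involution that preserves the product and reverses the coproduct. In algebra type, it is an involution that reverses the product and preserves the coproduct. Each item of Definition \ref{maps} is invariant under such a map.
\end{proof}

\section{Examples}\label{examples}

The examples below justify the amendments (A)--(D) and the hypothesis of Theorem \ref{main}(5). All the algebras involved are commutative and cocommutative, so every subobject is proper.

\subsection{A QUEA which is not of the form $F^\vee$}\label{ex-A}

Consider the free $R$-module
\[
H=R[v,w]\big/(v^2-2w-hw^2),
\]
a model of a one-dimensional torus of the kind studied in \cite{WW}. The element $u=1+hw$ satisfies $u^2-hv^2=1$. Over the field $\C(\sqrt h)$, the algebra $H$ becomes the Laurent polynomial ring in $z$, where $z^{\pm1}=u\pm\sqrt h\,v$. Declare $z$ to be group-like. Then
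\[
\Delta v=u\otimes v+v\otimes u,\qquad
\Delta w=w\otimes1+1\otimes w+h\,w\otimes w+v\otimes v,
\]
and $\epsilon(v)=\epsilon(w)=0$, $S(v)=-v$, $S(w)=w$. So $H$ is a Hopf $R$-algebra. It is a QUEA, since $H/hH=\C[v]$ with $v$ primitive.

\begin{proposition}
$H'=R$.
\end{proposition}

\begin{proof}
Let $D\colon H\to R$ be the derivation at $\epsilon$ with $D(v)=1$ and $D(w)=0$. Then $D(z^m)=m\sqrt h$. If $a=\sum_mc_mz^m$ lies in $H'$, then for $n\ge1$
\[
h^{n/2}\sum_mc_mm^n=D^{\otimes n}\delta_n(a)\in h^nR .
\]
So $s_n=\sum_mc_mm^n$ tends to $0$ in the $\sqrt h$-adic topology. Inverting a Vandermonde matrix expresses each $c_mm^n$ with $m\ne0$ as a complex linear combination, independent of $n$, of finitely many terms $s_n,s_{n+1},\dots$. Hence $c_m=0$ for $m\neq0$, and $a=\epsilon(a)\in R$.
\end{proof}

Thus $(H')^\vee\ne H$, and $H'$ does not quantize a one-dimensional group. This contradicts the assertions on QUEAs in \cite[Theorem 2.2(b,c)]{Ga2}, restated in \cite[Theorem 4.1]{CG2}. It also contradicts \cite[Theorem 5.11(d)]{CG2} for $\mathfrak C_q=H$.

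\subsection{Components and invariants}\label{ex-BC}

Let $F=R[t^{\pm1}]$ with $t$ group-like, so that $G=\C^\times$. Take for $X$ the ideal $(t^2-1)$ or the subalgebra $R[t^{\pm2}]$. Both are strict quantizations of $\{\pm1\}$. By Theorem \ref{main}, $Y=X^\vee$ is a strict quantization of $\gerg^*$ and $Y'=X$. So $L=\{\pm1\}$ is disconnected. Hence \cite[Proposition 5.9]{CG2} fails, and the subgroups in \cite[Theorem 5.12(c,d), Corollary 5.13]{CG2} agree only up to identity components.

Now take the strict subobject $X=R[t]$. Again $Y=X^\vee$ is a strict quantization of $\gerg^*$ with $Y'=X$. The limit $\C[t]$ is not the algebra of invariants of any subgroup of $\C^\times$, since those algebras are $\C$ and $\C[t^{\pm n}]$. This explains (C).

\subsection{An output which is not a coideal}\label{ex-D}

Let $F=R[t^{\pm1},y]$, with $t$ group-like and $y$ primitive, so that $G=\C^\times\times\C$. Put $x=h^{-1}(t-1)$ and $\eta=h^{-1}y$. Then $U/hU=\C[x,\eta]$. The ideal $X=(t^2-1,\,hy)$ is a subobject of $F$, and
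\[
Y=X^\vee=(2x+hx^2,\ y)
\]
is a proper quantization of the line $\C x\subseteq\gerg^*$. By Theorem \ref{main}(3) it even satisfies $Y=(Y')^\vee$.

\begin{proposition}
$Y'$ is not a coideal of $F$.
\end{proposition}

\begin{proof}
Let $a=(t-1)y$. Both $a$ and $h^{-1}\delta_1(a)=xy$ lie in $Y$. For $n\ge2$,
\[
h^{-n}\delta_n(a)=\sum_{s=1}^nx^{\otimes(s-1)}\otimes t\eta\otimes x^{\otimes(n-s)} .
\]
In $U/Y$ the element $x$ is divisible by $h$, while $t\eta$ is killed by $h$. So every summand vanishes in $(U/Y)^{\otimes n}$, and $a\in Y'$.

Define $\chi,\partial\colon F\to\C$ by $\chi(f)=\pi(f)(-1,0)$ and $\partial(f)=\frac{\partial\pi(f)}{\partial y}(1,0)$. The first kills $Y'$, because $Y'\subseteq F\cap X[h^{-1}]=(t^2-1,y)$. The second kills $Y'$ too: for $f\in Y'$ we have $h^{-1}f\in Y$, so $d_e\pi(f)\in\pi(Y)\cap\gerg^*=\C x$. However,
\[
(\chi\otimes\partial)\Delta a=\frac{\partial\pi(a)}{\partial y}(-1,0)=-2\ne0 .
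\]
So $\Delta a\notin Y'\otimes F+F\otimes Y'$.
\end{proof}

Thus \cite[Proposition 5.5(1,3) and Theorem 5.12(c)]{CG2} fail for this $Y$. Theorem \ref{main} applies to it, with $Y^\flat$ as the output.

\subsection{A non-algebraic annihilator}

Let $F=R[t_1^{\pm1},t_2^{\pm1}]$ with $t_i$ group-like, and put $x_i=h^{-1}(t_i-1)$. The ideal
\[
Y=U\,(x_2-\sqrt2\,x_1)+hU^+
\]
is a subobject of $U$ quantizing the line $\gers=\C\,(x_2-\sqrt2\,x_1)$. The line $\gers^\perp$ has irrational slope, so it is not the Lie algebra of an algebraic subgroup of $(\C^\times)^2$. The hypothesis of Theorem \ref{main}(5), which has its counterpart in \cite[Theorem 5.12(c,d)]{CG2}, therefore cannot be dropped.

\end{document}
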